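\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\LARGE\bf Zero and Positive Cosmological Constant\\[2mm]
from Gaugino Condensation Alone}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study $T$-duality invariant gaugino condensation with the tree level
K\"ahler potential and no uplifting sector. We prove that it has locally
stable vacua with broken supersymmetry and zero or positive cosmological
constant. This settles a case left open by the known no-go theorems, in
which numerical searches had found no de Sitter minimum. For condensates
with a common threshold function we give a necessary and sufficient
condition on the auxiliary fields of such a vacuum, and we show that the
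least number of condensates at weak coupling is three. With different
threshold functions the least number is two. In both cases all vacuum
energies $0\le V<m_{3/2}^2M_P^2$ are attained, with four and two
condensates respectively, and for one overall modulus this range is optimal.
The thresholds are tuned cubic polynomials in the invariant $j$. We do not
derive them from a compactification.
\end{abstract}

\head{INTRODUCTION}

Gaugino condensation can fix the dilaton $S$ and the modulus $T$ of the
heterotic string and break supersymmetry (SUSY) at a small scale
\cite{race,font}, but the usual minima have negative energy. De la Macorra
\cite{mac} showed that the energy of the two condensate model can be tuned
to zero by adding a chiral field with a linear superpotential. He also
pointed out the price: SUSY is then broken mainly by the added term, which
has no other motivation. Later models with matter fields
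\cite{matter} also cancel the energy with the auxiliary field of an extra
sector. Can the condensates do it by themselves?

Duality allows the superpotential
$W=\Omega(S)H(T)/\eta(T)^6$, where
$H=j^{k/3}(j-1728)^{l/2}P(j)$, with $k,l$ non-negative integers and $P$ a
polynomial \cite{cvetic}. Gonzalo, Ib\'a\~nez and Uranga \cite{giu} studied
this class, found no de Sitter minimum, and argued on numerical grounds that
there is none. Leedom, Righi and Westphal \cite{lrw} proved this when the
auxiliary field of $S$ vanishes and, for the tree level K\"ahler potential,
when that of $T$ vanishes. They obtained positive minima by adding
non-perturbative terms to the K\"ahler potential, and have recently extended
both kinds of result to $Sp(4,\mathbb Z)$ \cite{lrw2}. Searches in explicit
orbifolds gave unstable de Sitter points \cite{prz}. The tree level case
with both auxiliary fields non-zero, which belongs to class B-3 of
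\cite{lrw}, has to our knowledge remained open. We solve it here, and we find
that de Sitter minima do exist.

Our method comes from the study of unrestricted superpotentials. Brustein and
de Alwis \cite{bda} showed that two light moduli can have a minimum with
$V\ge0$, while $S$ or $T$ alone cannot. G\'omez-Reino and Scrucca \cite{grs}
and Covi et al.\ \cite{covi1} derived a necessary condition on the K\"ahler
curvature. Covi et al.\ \cite{covi2} showed that it is sufficient if the
Taylor coefficients of $W$ can be chosen freely, by making the fields
orthogonal to the goldstino heavy. We use their strategy of fixing the vacuum
first and then reconstructing $W$. In our problem the coefficients are not
free. A factorized $W$ leaves no adjustable supersymmetric mass, and a sum of
two condensates obeys a differential equation in $S$. What is new is the
solution of the stability problem under these constraints. That $P(j)$ can
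be used to place minima at chosen points was noted for global SUSY in
\cite{npp}.

\head{CONDENSATES AND SUSY BREAKING}

We set $M_P=1$, write $X_0=S$ and $X_i=T_i$ for $i\ge1$, and take
\begin{equation}
K=-\sum_{i\ge0}n_i\ln(X_i+\bar X_i),\qquad
W=\prod_{i\ge1}\eta(T_i)^{-2n_i}\sum_{a=1}^N P_a\,e^{-\alpha_aS}.
\label{model}
\end{equation}
The $P_a$ are polynomials in the $j(T_i)$, so the theory is exactly duality
invariant. The exponents $\alpha_a=3/(2b_0^a)$ are positive and distinct.
We have $n_0=1$, and the main case is one overall modulus with $n_1=3$. We
also allow up to six moduli with $n_i=1$. Thus $n\equiv\sum_{i\ge0}n_i\le7$.
There are two situations.

\medskip
(I) {\it A common threshold.} There is one overall modulus and
$P_a=d_aP$. Then $W=\Omega(S)P(j)/\eta^6$ with
$\Omega=\sum_ad_ae^{-\alpha_aS}$. This is the model of \cite{giu,lrw}. For
$P=1$ it is that of \cite{mac} without the chiral field.

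\medskip
(II) {\it Different thresholds.} The $P_a$ are independent, a possibility
mentioned in \cite{lrw}.

\medskip
By a {\it vacuum} we mean a stationary point with broken SUSY, $V\ge0$ and
positive squared masses for all the real scalars, axions included. A point
$X^*$ is {\it generic} if no $T_i^*$ is equivalent to one of the self-dual
points $1$, $e^{i\pi/6}$. We define
\[
v=V/m_{3/2}^2,\qquad x_a=\alpha_a(S^*+\bar S^*),
\]
where the star labels the point and a bar denotes complex conjugation. The
elementary symmetric functions of the $x_a$ are called
$\sigma_1,\sigma_2,\dots$. Weak coupling means large $x_a$.

To expand the potential around $X^*$, let
$z_i=(X_i-X_i^*)/(X_i+\bar X_i^*)$ and $\phi_i=\sqrt{n_i}\,z_i$. Since
$X_i+\bar X_i=(X_i^*+\bar X_i^*)(1-|z_i|^2)/|1-z_i|^2$, a K\"ahler
transformation gives
\[
\hat K=-\sum_i n_i\ln\Big(1-\frac{|\phi_i|^2}{n_i}\Big),\qquad
\hat W=W\prod_i\frac{(1-z_i)^{n_i}}{(X_i^*+\bar X_i^*)^{n_i/2}} .
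\]
Write
$\hat W=w+f_i\phi_i+\frac12Z_{ij}\phi_i\phi_j
+\frac16U_{ijk}\phi_i\phi_j\phi_k+\cdots$. Up to cubic terms,
\[
V=(1+|\phi|^2)\Big[\sum_i\Big(1-\frac{2|\phi_i|^2}{n_i}\Big)
|\partial_i\hat W+\bar\phi_i\hat W|^2-3|\hat W|^2\Big].
\]
The constant term is $|f|^2-3|w|^2$. The linear term vanishes if and only if
$Z\bar f=2\bar wf$. The quadratic term is
\begin{align}
V_2={}&|Z\phi|^2+(|f|^2-2|w|^2)|\phi|^2-|f_i\phi_i|^2
-\sum_i\frac{2}{n_i}|f_i|^2|\phi_i|^2\nonumber\\
&+\re\big[(U_{ijk}\bar f_k-\bar wZ_{ij})\phi_i\phi_j\big].
\label{V2}
\end{align}
The second line changes sign under $\phi\to i\phi$, so the first line must be
positive definite at a vacuum. For $w=0$ it is negative at $\phi=\bar f$.
Hence $m_{3/2}=|w|\ne0$.

From now on we set $w=1$, so that masses are in units of $m_{3/2}$. Any value
of $m_{3/2}$ is recovered by rescaling $W$. Rotating the phases of the
$\phi_i$ makes $f$ real and leaves the absolute values of all Taylor
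coefficients unchanged. For real $f$ put $f=Fe$, with $|e|=1$ and $F^2=3+v$.
Then the stationarity condition and the mass terms are
\begin{gather}
Zf=2f,\qquad V_2=\phi^\dagger M\phi+\re(\phi^TQ\phi),\label{stat}\\
M=Z^\dagger Z+(1+v)\mathbf 1-ff^T-D,\qquad Q_{ij}=U_{ijk}f_k-Z_{ij},
\label{MQ}
\end{gather}
where $D={\rm diag}(2f_i^2/n_i)$. Along the goldstino direction $e$ we
recover the necessary condition of \cite{grs,covi1},
\begin{equation}
\gamma\equiv e^TMe=2-2(3+v)\sum_i\frac{e_i^4}{n_i}>0 .
\label{gamma}
\end{equation}
By the Cauchy--Schwarz inequality $\sum_ie_i^4/n_i\ge1/n$, so every vacuum
has
\begin{equation}
v<n-3 .
\label{vmax}
\end{equation}
The goldstino angle is defined by $\sin\theta=|e_0|$.

It remains to see which Taylor coefficients the model (\ref{model}) can
supply. In the new variables
$\hat W=\sum_ag_{x_a}(\phi_0)\,\hat w_a(\phi_1,\phi_2,\dots)$, with
\begin{equation}
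g_x(z)=(1-z)e^{-xz/(1-z)}
=1-(1+x)z+x^2\frac{z^2}{2}+(3x^2-x^3)\frac{z^3}{6}+\cdots
\label{g}
\end{equation}
At a generic point $j'(T_i^*)\ne0$, so the $j(T_i)$ are local coordinates,
and $\eta$ has no zeros. Given any function $h(T_i)$ holomorphic near $T^*$,
let $P_a$ be the cubic Taylor polynomial of $h\prod_i\eta^{2n_i}$ in these
coordinates. Then $P_a\prod_i\eta^{-2n_i}$ agrees with $h$ through third
order. Therefore {\it cubic polynomials give arbitrary Taylor coefficients to
each $\hat w_a$ through third order}. Higher orders do not enter (\ref{V2}).

\head{Results}

For one overall modulus let $A=|f_0|^2$ and $B=|f_1|^2$ be the contributions
of the auxiliary fields of $S$ and $T$ to $v=A+B-3$.

\medskip\noindent
{\bf Theorem I (common threshold).}
{\it
\begin{enumerate}
\item[(a)] For any holomorphic $\Omega$ and $H$, every vacuum of
$W=\Omega(S)H(T)/\eta^6$ satisfies
\begin{equation}
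B>2,\qquad (2+v)(B-2)\Big[(2+v)(A-2)+\frac43B\Big]>v^2AB .
\label{region}
\end{equation}
\item[(b)] Conversely, let $A,B\ge0$ satisfy (\ref{region}) and $v\ge0$. For
any four exponents and any generic point, there are coefficients $d_a$ and a
cubic $P$ for which that point is a vacuum with these $A$ and $B$. Every
$0\le v<1$ occurs.
\item[(c)] For any three exponents, any generic point can be made a vacuum
with $v=0$, or with any sufficiently small $v>0$, using a cubic $P$.
\item[(d)] With two condensates there is no vacuum with $x_1,x_2\ge3/2$,
whatever $H$ is.
\end{enumerate}}

\noindent
{\bf Theorem II (different thresholds).}
{\it Take two condensates and a generic point with $x_1x_2\ge30$.
\begin{enumerate}
\item[(a)] Let $v\ge0$ and let $e$ be a unit vector with $e_i\ge0$ such that
$\gamma\ge22/(x_1x_2)^2$. There are cubic $P_1,P_2$ for which the point is a
vacuum with energy $v$ and goldstino direction $e$.
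\item[(b)] For $e_i^2=n_i/n$ the same holds for every $0\le v<n-3$.
\end{enumerate}
With a single condensate there is no vacuum at any point.}

\medskip
For one overall modulus and $v=0$, condition (\ref{region}) reduces to
$0<A<1$, while $\gamma=4\sin^2\theta\,(1-2\sin^2\theta)$. At weak coupling
the two cases compare as follows.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & (I) common & (II) different\\ \hline
least number of condensates & 3 & 2\\ \hline
number used for the ranges below & 4 & 2\\ \hline
vacuum energy & $0\le v<1$ & $0\le v<1$\\ \hline
goldstino angle at $V=0$ & $0<\sin^2\theta<\frac13$ &
$0<\sin^2\theta<\frac12$\\ \hline
\end{tabular}
\end{center}

\noindent
No vacuum lies outside these ranges. All values inside them are attained,
except possibly for margins of order $(x_1x_2)^{-2}$ at the ends of the angle
range in case (II). In case (I) the curvature condition (\ref{gamma}) is thus
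not sufficient, whereas in case (II) it is sufficient up to these margins.

\head{VACUA WITH A COMMON THRESHOLD}

Here $\hat W$ is a product,
\[
\hat W=\Big(1+f_0\phi_0+\frac{\Omega_2}{2}\phi_0^2
+\frac{\Omega_3}{6}\phi_0^3+\cdots\Big)
\Big(1+f_1\phi_1+\frac{\omega_2}{2}\phi_1^2
+\frac{\omega_3}{6}\phi_1^3+\cdots\Big).
\]
If $f_0$ or $f_1$ vanishes and $v\ge0$, then $\gamma\le0$. Both are therefore
non-zero at a vacuum. For real $f$ the stationarity condition becomes
\begin{equation}
\Omega_2=2-B,\qquad \omega_2=2-A,
\label{second}
\end{equation}
and (\ref{MQ}) gives
\begin{align}
M_{00}&=(2+v)(B-2), & Q_{00}&=f_0\Omega_3-(B-1)(B-2),\nonumber\\
M_{11}&=(2+v)(A-2)+\tfrac43B, & Q_{11}&=f_1\omega_3-(A-1)(A-2),\label{ent}\\
M_{01}&=-vf_0f_1, & Q_{01}&=-vf_0f_1 .\nonumber
\end{align}
The conditions $M_{00}>0$ and $\det M>0$ are exactly (\ref{region}). This
proves (a).

For the converse, choose $\Omega_3$ and $\omega_3$ so that
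$Q_{00}=\kappa M_{00}$ and $Q_{11}=\kappa M_{11}$, with $\kappa$ real. The
entry $Q_{01}$ cannot be adjusted, but it equals $M_{01}$. Writing
$\phi=\xi+i\zeta$, the mixing is therefore confined to the real parts:
\[
V_2=(1+\kappa)(M_{00}\xi_0^2+M_{11}\xi_1^2)+4M_{01}\xi_0\xi_1
+(1-\kappa)(M_{00}\zeta_0^2+M_{11}\zeta_1^2).
\]
At $\kappa=1$ the $\xi$ part is $2\xi^TM\xi$, which is positive definite by
(\ref{region}). Hence $V_2$ is positive definite for $\kappa$ slightly below
$1$.

A cubic $P$ supplies the required $f_1,\omega_2,\omega_3$. The dilaton factor
is $\sum_a\rho_ag_{x_a}$, with $\rho_a\propto d_ae^{-\alpha_aS^*}$. In terms
of the moments $m_k=\sum_a\rho_ax_a^k$, equation (\ref{g}) gives
\begin{equation}
m_0=1,\qquad f_0=-1-m_1,\qquad \Omega_2=m_2,\qquad \Omega_3=3m_2-m_3 .
\label{mom}
\end{equation}
With four distinct $x_a$ the Vandermonde matrix is invertible, so
$m_0,\dots,m_3$ can be prescribed.

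To see that every $0\le v<1$ occurs, take $B=3A$. Then
$D=\frac12(3+v)\mathbf 1$, and $Z$ has eigenvalue $2$ along $e$ and
$-(1+v)$ orthogonally to it. The eigenvalues of $M$ are $(1-v)/2$ and
$(1+5v+2v^2)/2$, and both are positive. This proves (b). At $v=0$ the choice
$\kappa=0$ gives all four scalars the mass $m_{3/2}/\sqrt2$.

With three condensates $m_1$ and $m_2$ are still free, but
$m_3=\sigma_1m_2-\sigma_2m_1+\sigma_3$. Put $v=0$, take $f_0$ real, and
impose (\ref{second}), so that $m_2=f_0^2-1$. Then
\[
Q_{00}=f_0\big[(3-\sigma_1)(f_0^2-1)-\sigma_2(1+f_0)-\sigma_3\big]
-(2-f_0^2)(1-f_0^2).
\]
This equals $-2$ at $f_0=0$ and $\sigma_3>0$ at $f_0=-1$, so it vanishes for
some $f_0\in(-1,0)$. Take this $f_0$ and choose $\omega_3$ to make
$Q_{11}=0$. Then
\[
V_2=2(1-A)|\phi_0|^2+\tfrac23A|\phi_1|^2,
\]
which is positive definite. Now keep $f_0$ fixed and increase $B$, still
imposing (\ref{second}) and $Q_{11}=0$. The matrices $M$ and $Q$ change
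continuously, so the point remains a vacuum for small $v>0$. This proves (c).

For (d), note that (\ref{gamma}) reads $A^2-A<B-B^2/3$. The left side is at
least $-1/4$ and the right side is at most $3/4$. It follows that $B<13/4$
and $|f_0|<5/4$. By (a) and (\ref{second}), $|\Omega_2|=B-2<5/4$. These bounds
do not depend on the phase convention. In the original phases, two
condensates obey $m_2=\sigma_1m_1-\sigma_2$. The real part of this relation,
together with (\ref{mom}), gives
\[
\sigma_2=-\sigma_1(1+\re f_0)-\re\Omega_2<\tfrac14\sigma_1+\tfrac54 .
\]
Thus $(x_1-\frac14)(x_2-\frac14)<\frac{21}{16}$, which is impossible for
$x_1,x_2\ge3/2$. This completes the proof of Theorem I. Part (d) shows that,
as long as its two condensates share one threshold, the model of \cite{mac}
does need an extra ingredient.

Let us give a de Sitter example that can be checked without the formalism
above. Choose any generic point and any four exponents, and set
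\[
y=\frac{S-S^*}{S^*+\bar S^*},\qquad \tau=\frac{T-T^*}{T^*+\bar T^*}.
\]
Take $W\propto\Omega P(j)/\eta^6$ with
\begin{align}
\Omega&=\sum_{a=1}^4
\frac{\prod_{b\ne a}x_b-\frac1{12}\sum_{b\ne a}x_b}{\prod_{b\ne a}(x_b-x_a)}
\;e^{-x_ay},\label{exO}\\
P(j)&=\sum_{k=0}^3\frac{(j-j(T^*))^k}{k!}
\left[\Big(\frac1{j'}\frac{d}{dT}\Big)^k
\Big\{\eta^6\Big(1+\frac\tau2-\frac{\tau^2}2\Big)\Big\}\right]_{T=T^*}.
\label{exP}
\end{align}
By Lagrange interpolation the moments of (\ref{exO}) are
$1,0,-\frac1{12},0$. Hence $\Omega=1-y^2/24+O(y^4)$, and
$h\equiv P/\eta^6=1+\tau/2-\tau^2/2+O(\tau^4)$. With $R_S=1+2\re y$ and
$R_T=1+2\re\tau$, the exact potential is
\[
\frac{V}{m_{3/2}^2}=\frac{|R_S\Omega_y-\Omega|^2|h|^2
+|\Omega|^2\big(\frac13|R_Th_\tau-3h|^2-3|h|^2\big)}{R_SR_T^3},
\]
where $m_{3/2}$ is the gravitino mass at $y=\tau=0$. To second order,
\begin{equation}
\frac{V}{m_{3/2}^2}=\frac1{12}+\frac{(\re y)^2}{3}+\frac{(\im y)^2}{72}
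+\frac{25}{12}|\tau|^2-\frac56\,\re y\;\re\tau .
\label{exV}
\end{equation}
This is a strict minimum with positive energy, because
$(5/6)^2<4\cdot\frac13\cdot\frac{25}{12}$. Being non-degenerate, it survives
all sufficiently small changes of the coefficients. For real $T^*>1$ the
coefficients of $P$ are real. They can therefore be made rational and, after
rescaling $\Omega$, integer.

\head{VACUA WITH DIFFERENT THRESHOLDS}

We now allow several moduli. Consider first one condensate. By (\ref{g}),
$f_0=-(1+x)$, $Z_{00}=x^2$, and $Z_{0i}=f_0f_i$ for $i\ge1$. The dilaton
component of $Z\bar f=2f$ gives $\sum_{i\ge1}|f_i|^2=2-x^2$. The coefficient
of $|\phi_0|^2$ in the first line of (\ref{V2}) is then $-x^2(2+v)$, so there
is no vacuum. This is the familiar instability of a single condensate.

With two condensates the vectors $(g_{x_a}(0),g_{x_a}'(0))=(1,-1-x_a)$ are
independent. All Taylor coefficients of $\hat W$ through third order with at
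most one index $0$ can therefore be chosen freely. The others follow from
(\ref{g}) and $x_a^2=\sigma_1x_a-\sigma_2$:
\begin{align}
Z_{00}&=-\sigma_1f_0-\sigma_1-\sigma_2,\label{c1}\\
U_{00i}&=-\sigma_1Z_{0i}-(\sigma_1+\sigma_2)f_i
-\delta_{0i}(2\sigma_1f_0+3\sigma_1+4\sigma_2).\label{c2}
\end{align}
It is enough to find symmetric tensors $Z$ and $U$ which obey (\ref{c1}),
(\ref{c2}) and $Zf=2f$, and which make $V_2$ positive definite.

Let $s=\sin\theta$ and $c=\cos\theta$. We have $c>0$, since $\gamma<0$ for
$s=1$. The unit vector in the dilaton direction is $se+ce'$, with $e'$ a real
unit vector orthogonal to $e$. We take
\begin{equation}
Z=2ee^T+\mu(\mathbf 1-ee^T),\qquad Q=\nu\,e'e'^T .
\label{ansatz}
\end{equation}
The point is then stationary. The choice of $Q$ fixes those components of $U$
with at least one index along $e$, through $U_{ijk}e_k=(Z+Q)_{ij}/F$.
Equation (\ref{c1}) and the contraction of (\ref{c2}) with $f_i$ hold if
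\begin{align}
c^2\mu&=-\big[\sigma_1+\sigma_2+\sigma_1f_0+2s^2\big],\label{mu}\\
c^2\nu&=-\big[(\sigma_1+\sigma_2)(F^2+4f_0-1)+2\sigma_1f_0^2\big].\label{nu}
\end{align}
Complete $e,e'$ to a real orthonormal basis. The contraction of (\ref{c2})
with a basis vector $k\perp e$ has the form $c^2\,U(e',e',k)=$ known terms.
These components of $U$ are independent and still free, so all the
constraints can be met.

We next bound the mass matrix. Condition (\ref{gamma}) says that
$\sum_iD_ie_i^2<2$. Since $n_i\ge1$,
\[
D_i^2=\frac{2F^2}{n_i}D_ie_i^2<4F^2,\qquad
|De|^2=\sum_iD_i\cdot D_ie_i^2<4F .
\]
Also $F^2<7$ by (\ref{vmax}), and $f_0^2=D_0/2<\sqrt7$. Hence
$2f_0\le F^2+4f_0-1<13$. As $f_0\ge0$, equations (\ref{mu}) and (\ref{nu})
give
\[
|\mu|\ge\sigma_2\ge30,\qquad |\nu|\le13|\mu| .
\]
Write $\phi=\lambda e+\chi$ with $\chi\perp e$. From (\ref{stat}) and
(\ref{MQ}),
\[
V_2\ge\gamma|\lambda|^2-2|\lambda|\,|e^TD\chi|
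+\big(\mu^2-|\nu|+F^2-2-2F\big)|\chi|^2 .
\]
The last bracket is at least $\mu^2-13|\mu|-3\ge\mu^2/2$. Therefore
\begin{equation}
V_2\ge\gamma|\lambda|^2-4\sqrt F\,|\lambda||\chi|+\tfrac12\mu^2|\chi|^2 .
\label{bound}
\end{equation}
This is positive definite if $\gamma\mu^2>8F$. Since $8\sqrt7<22$, part (a)
follows. If $e_i^2=n_i/n$, then $D$ is proportional to the identity and
$e^TD\chi=0$. Only $\gamma=2(n-3-v)/n>0$ is then needed. This gives (b) and
completes the proof of Theorem II.

As an example take one overall modulus and the beta functions used in
\cite{mac}, $16\pi^2b_0^a=18$ and $15$, at $S^*=2$. Then $x_1=16\pi^2/3$ and
$x_2=32\pi^2/5$, so $22/(x_1x_2)^2\simeq2\times10^{-6}$. A vacuum with $V=0$
exists for every $10^{-6}\le\sin^2\theta\le\frac12-10^{-6}$, without a linear
superpotential. For $\sin^2\theta=1/4$ the exact spectrum is
\[
\frac{m^2}{m_{3/2}^2}=\tfrac12,\quad\tfrac12,\quad\mu^2-\tfrac12\pm\nu ,
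\]
with $|\mu|\simeq4.7\times10^3$.

The construction does not depend on the tree level form of $K$. Let $K$ be any
fixed real analytic K\"ahler potential, for instance one with a
Green--Schwarz term. Fix a generic point, an energy $v\ge0$, and a goldstino
direction not parallel to $\partial_S$ whose holomorphic sectional curvature
$R$ obeys $\gamma=2-(3+v)R>0$. Then {\it two condensates with cubic $P_a$ give
a vacuum with these data whenever $\alpha_1$ and $\alpha_2$ are large enough}.

To prove this, use K\"ahler normal coordinates. Equations (\ref{stat}) and
(\ref{MQ}) hold with $D$ replaced by the Hermitian matrix obtained by
contracting the curvature tensor with $f$ and $\bar f$ \cite{covi1}. After a
unitary rotation, $\partial_S=se+ce'$ at the point, with $e,e'$ real and
orthonormal and with constants $s$ and $c\ne0$. The constraints on the Taylor
coefficients are the equation
$(\partial_S+L+\alpha_1)(\partial_S+L+\alpha_2)\hat W=0$ and its first
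derivatives at the point. Here the holomorphic function $L$ comes from the
K\"ahler transformation and is independent of the $\alpha_a$. We solve the
constraints with (\ref{ansatz}) as before. The equation itself gives
$c^2\mu=-\alpha_1\alpha_2+O(\alpha_1+\alpha_2)$. In its derivative along $e$,
the only component of $Z$ multiplied by an $\alpha_a$ is
$Z(\partial_S,e)=2s$, so $\nu=O(\alpha_1\alpha_2)$. The coefficient of
$|\chi|^2$ in $V_2$ thus grows as $\mu^2$, while $\gamma$ and the mixing term
stay fixed. Hence $V_2$ is positive definite for large $\alpha_a$.

\head{COSMOLOGICAL CONSTANT AND PHENOMENOLOGY}

It was asked in \cite{mac} whether the dilaton can be stable while $V>0$. With
the condensates alone it can, and the Hubble rates that occur at a vacuum of
(\ref{model}) are exactly those with
\[
3H_{\rm dS}^2<(n-3)\,m_{3/2}^2 .
\]
The inequality follows from \cite{covi1}. Theorems I and II show that duality
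invariance and the condensate form of $W$ do not strengthen it. In
particular, (\ref{exO}) and (\ref{exP}) give a de Sitter minimum in the class
of potentials studied in \cite{giu}. Modular invariance therefore does not by
itself enforce the refined de Sitter conjecture, and the no-go theorems of
\cite{lrw} cannot be extended to all tree level extrema.

At $V=0$ the goldstino lies entirely in the dilaton and moduli multiplets, so
the soft terms do not depend on an added sector. For one overall modulus the
tree level formulae of \cite{bim} give gaugino masses
$\sqrt3\,m_{3/2}\sin\theta$, and squared masses $m_{3/2}^2(1+q\cos^2\theta)$
for scalars of modular weight $q$. The gauginos are thus lighter than the
gravitino in case (I). Untwisted scalars, with $q=-1$, have the common
positive squared mass $m_{3/2}^2\sin^2\theta$. Fields with $q\le-2$, if
present, need another source of mass.

These results concern the effective theory of the dilaton and the moduli. The
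vacua are local minima, and we have not estimated their lifetimes. As in
\cite{mac}, the value $V=0$ is tuned. The position of the vacuum and the
gravitino mass are inputs. Whether some string compactification produces
threshold polynomials in the required range remains open.

\begin{thebibliography}{99}
\bibitem{race} N.V. Krasnikov, Phys. Lett. B193 (1987) 37; J.A. Casas,
Z. Lalak, C. Mu\~noz and G.G. Ross, Nucl. Phys. B347 (1990) 243.
\bibitem{font} A. Font, L.E. Ib\'a\~nez, D. L\"ust and F. Quevedo,
Phys. Lett. B245 (1990) 401.
\bibitem{mac} A. de la Macorra, {\it Phenomenology of Superstrings},
hep-ph/9501322.
\bibitem{matter} O. Lebedev, H.P. Nilles and M. Ratz, hep-th/0603047;
V. L\"owen and H.P. Nilles, arXiv:0802.1137; V. Knapp-P\'erez et al.,
arXiv:2304.14437.
\bibitem{cvetic} M. Cveti\v c, A. Font, L.E. Ib\'a\~nez, D. L\"ust and
F. Quevedo, Nucl. Phys. B361 (1991) 194.
\bibitem{giu} E. Gonzalo, L.E. Ib\'a\~nez and A.M. Uranga, {\it Modular
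Symmetries and the Swampland Conjectures}, arXiv:1812.06520.
\bibitem{lrw} J.M. Leedom, N. Righi and A. Westphal, {\it Heterotic de Sitter
Beyond Modular Symmetry}, arXiv:2212.03876.
\bibitem{lrw2} J.M. Leedom, N. Righi and A. Westphal, {\it Automorphic
Structures of Heterotic Vacua}, arXiv:2605.05322.
\bibitem{prz} S.L. Parameswaran, S. Ramos-S\'anchez and I. Zavala,
arXiv:1009.3931.
\bibitem{bda} R. Brustein and S.P. de Alwis, {\it Moduli potentials in string
compactifications with fluxes: mapping the Discretuum}, hep-th/0402088.
\bibitem{grs} M. G\'omez-Reino and C.A. Scrucca, {\it Locally stable
non-supersymmetric Minkowski vacua in supergravity}, hep-th/0602246.
\bibitem{covi1} L. Covi, M. G\'omez-Reino, C. Gross, J. Louis, G.A. Palma and
C.A. Scrucca, {\it de Sitter vacua in no-scale supergravities and Calabi-Yau
string models}, arXiv:0804.1073.
\bibitem{covi2} L. Covi, M. G\'omez-Reino, C. Gross, G.A. Palma and
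C.A. Scrucca, {\it Constructing de Sitter vacua in no-scale string models
without uplifting}, arXiv:0812.3864.
\bibitem{npp} P.P. Novichkov, J.T. Penedo and S.T. Petcov, {\it Modular
Flavour Symmetries and Modulus Stabilisation}, arXiv:2201.02020.
\bibitem{bim} A. Brignole, L.E. Ib\'a\~nez and C. Mu\~noz, Nucl. Phys. B422
(1994) 125, hep-ph/9308271.
\end{thebibliography}

\end{document}
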